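\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Cl{C\ell}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\QGr{QGr}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Sym{Sym}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\CC{\mathcal{C}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\JJ{\mathcal{J}}
\newcommand\NN{\mathcal{N}}
\newcommand\QQ{\mathcal{Q}}
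\newcommand\DD{\mathbf{D}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\HH{\mathrm{H}}
\newcommand\KK{\mathrm{K}}
\newcommand\relHom{\mathbf{H}}

\title{A Torelli theorem for noncommutative $\PP^1$-bundles of rank $(4,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans, Presotto and Van den Bergh proved that two constructions of noncommutative surfaces produce the same class of categories. One starts from a morphism $\PP^1\to\PP^1$ of degree~4, the other from a net of conics with a chosen smooth member. We turn this comparison into a bijection, in every characteristic: both kinds of input can be recovered from the category, and even from its derived category.

More generally, we determine when two degree~4 covers of smooth projective curves have equivalent, or derived equivalent, noncommutative $\PP^1$-bundles. The derived category determines the cover with exactly three families of exceptions, coming from plane quartics, curves of genus~5, and isogenies of elliptic curves. Only the first family gives equivalences of abelian categories.
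\end{abstract}

\tableofcontents

\section{Introduction}
The Euler form of a surface with a full exceptional collection satisfies strong numerical constraints. For collections of length~4 the solutions were found by de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}. One of them, called type~$\mathrm{B}_2$, belongs to no commutative surface, but it has been realised noncommutatively in two ways.
\begin{enumerate}
\item In \cite{TP} a noncommutative $\PP^1$-bundle of rank $(4,1)$, which we denote by $\PP_f$, is attached to a morphism $f\colon\PP^1\to\PP^1$ of degree~4.
\item In \cite{BP} a maximal quaternion order on $\PP^2$ is pulled back along the blowup $p\colon\Bl_\xi\PP^2\to\PP^2$ of a point $\xi$ in its Azumaya locus.
\end{enumerate}
In characteristic different from 2 and 3, the orders used in the second construction are, up to Morita equivalence, the even Clifford algebras $\mathcal{S}_N$ of basepoint-free nets of conics $N$, and $\xi$ is a smooth conic in the net \cite[\S4.2]{BPV}. Under this assumption on the characteristic, the main theorem of Belmans, Presotto and Van den Bergh \cite[\S5.4]{BPV} says that each category obtained from one construction is equivalent to some category obtained from the other. It does not say which inputs give the same category. In \cite[\S5.3]{BPV} it is conjectured that every $f$ comes from a pair $(N,\xi)$, and the Morita theory of the bundles $\PP_f$ is left open.

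The purpose of this paper is to settle this Morita theory, together with its derived version. For the surfaces above the outcome is theorem~\ref{theorem:comparison}. \emph{In every characteristic, the morphisms $f$, the pairs $(N,\xi)$, the abelian categories and their derived categories are all in bijection, up to isomorphism or equivalence.} We also show that the two constructions still agree when $\xi$ is singular, as was suggested in \cite[\S5.5]{BPV}.

The bundle $\PP_f$ is defined for any morphism $f\colon Y\to X$ of degree~4 between smooth projective curves, and every noncommutative $\PP^1$-bundle of rank $(4,1)$ over such curves is of this form. In this generality the category need not determine $f$. Table~\ref{table:companions} lists three types of covers, each with a \emph{companion} $f^\dagger$ of the same type. Our main result, theorem~\ref{theorem:torelli}, says that nothing else happens. \emph{Two covers give equivalent derived categories if and only if they are isomorphic or companions. They give equivalent abelian categories if and only if they are isomorphic or companions of type~(a).}

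\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
type & $X$ & $Y$ & companion $f^\dagger$\\
\midrule
(a) & $\PP^1$ & plane quartic, $M\not\cong\omega_Y$ & $Y\to\PP^1$ given by $|\omega_Y^{2}\otimes M^{-1}|$\\
(b) & $\PP^1$ & genus 5 and gonality 4 & $Y\to\PP^1$ given by $|\omega_Y\otimes M^{-1}|$\\
(c) & genus 1 & genus 1 & $f^*\colon\Pic^0X\to\Pic^0Y$\\
\bottomrule
\end{tabular}
\caption{Covers with a companion. Here $M=f^*\OO_{\PP^1}(1)$.}
\label{table:companions}
\end{table}

Some related results are known. When $X$ and $Y$ are spectra of fields the isomorphism problem was solved by Nyman \cite{Nyman}. Mizuno \cite{Mizuno} proved a noncommutative version of the Bondal--Orlov theorem \cite{BO}, which recovers the abelian category from the derived category when the canonical bimodule is ample or anti-ample. We need no such hypothesis, and it fails for most covers. Our study of equivalences follows the strategy of Bridgeland--Maciocia \cite{BM} and Kawamata \cite{Kawamata} for commutative surfaces. The equivalence of type~(b) is built from the augmented curves of Alexeev and Kuznetsov \cite{AK}, and that of type~(c) from Mukai's transform \cite{Mukai}.

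In section~\ref{section:clifford} we describe $\PP_f$ as a Clifford algebra on a ruled surface, and its derived category as a gluing of two curves. Much of this appears in \cite{BPV,TP} under additional hypotheses, and it is close to \cite{Kuznetsov,BB}. We give proofs which do not depend on the characteristic. In section~\ref{section:companions} we construct the equivalences between companions. In section~\ref{section:recovering} we recover the cover from an equivalence which respects points, and in section~\ref{section:classification} we reduce to this case and deduce the two theorems.

\paragraph{Conventions}
The field $k$ is algebraically closed, of any characteristic. Curves called $X$ or $Y$ are smooth, projective and connected, unless stated otherwise. Modules are right modules. Equivalences are $k$-linear and exact, and are not assumed to be of Fourier--Mukai type. An isomorphism of covers is a compatible pair of isomorphisms of the sources and the targets.

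\section{Quartic covers and Clifford algebras}
\label{section:clifford}
In \S\ref{subsection:bundle} and \S\ref{subsection:conics} we let $X$ be any integral noetherian scheme, and $f\colon Y\to X$ any finite locally free morphism of degree~4 with Gorenstein fibres. From \S\ref{subsection:gluing} onwards $X$ and $Y$ are curves.

\subsection{The noncommutative bundle}
\label{subsection:bundle}
Let $\omega_f$ be the relative dualising line bundle, and put
\[
R=f_*\OO_Y,\qquad \FF=R/\OO_X,\qquad \EE=\FF^\vee\subset R^\vee=f_*\omega_f .
\]
The dual of the multiplication $f_*\omega_f\otimes f_*\omega_f\to f_*\omega_f^2$ is a morphism
\begin{equation}\label{equation:copairing}
f_*\omega_f^{-1}\to R\otimes R .
\end{equation}
Locally, let $\lambda$ generate $R^\vee$ over $R$, and let $(e_m)$, $(e_m')$ be bases of $R$ with $\lambda(e_me'_n)=\delta_{mn}$. Then \eqref{equation:copairing} sends $x\lambda^{-1}$ to $\sum_m xe_m\otimes e_m'$. So it is the unit of the adjunction $f_*\dashv f^!$, twisted by $\omega_f^{-1}$.

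For a line bundle $\mathcal{L}$ on $Y$, the successive duals of the bimodule ${}_f\mathcal{L}_{\id}$ are
\[
\mathcal{B}_{2n}={}_f(\mathcal{L}\otimes\omega_f^n)_{\id},\qquad
\mathcal{B}_{2n+1}={}_{\id}(\mathcal{L}^{-1}\otimes\omega_f^{-n})_f .
\]
The symmetric sheaf $\mathbb{Z}$-algebra $\mathbb{S}$ is generated by $\mathbb{S}_{n,n+1}=\mathcal{B}_n$, and its relations are the images of the units in $\mathcal{B}_n\otimes\mathcal{B}_{n+1}$. For smooth varieties this is the definition of \cite{VdB,TP}, and every locally free bimodule of rank $(4,1)$ has the form ${}_f\mathcal{L}_{\id}$ \cite[\S3]{TP}. The formulas make sense in our generality. As usual $\QGr$ denotes graded modules modulo torsion, and $\qgr$ its noetherian objects.

We have $\mathcal{B}_{2n}\otimes\mathcal{B}_{2n+1}=R$. The relations starting in even degree reduce this to $\FF$, and those starting in odd degree give \eqref{equation:copairing}. Hence, as in \cite[\S3.4]{BPV}, $\mathbb{S}_{2m,2n}$ is the part of degree $n-m$ of
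\[
\HH(Y/X)=\mathrm{T}(\FF)\big/\big(\operatorname{im}(f_*\omega_f^{-1}\to\FF\otimes\FF)\big).
\]
Restricting graded $\mathbb{S}$-modules to even degrees is exact and has a fully faithful left adjoint. Since $\mathbb{S}$ is generated in degree~1, a module is torsion if and only if its restriction is. Therefore $\QGr\mathbb{S}\simeq\QGr\HH(Y/X)$. In particular $\mathcal{L}$ plays no role, and we write
\[
\coh\PP_f=\qgr\mathbb{S},\qquad \DD_f=\Db(\coh\PP_f).
\]

\subsection{The pencil of conics}
\label{subsection:conics}
We use the following structure theorem \cite[theorems~2.1 and~4.4]{CE}, see also \cite[theorem~2.2]{CN}.

\begin{theorem}[Casnati--Ekedahl]\label{theorem:CE}
The bundle $\EE$ generates $\omega_f$ and embeds $Y$ in $\Proj\Sym\EE$. The map $\Sym^2\EE\to f_*\omega_f^2$ is surjective, its kernel $\NN$ has rank~2, and $\det\NN\cong\det\EE$. Each fibre of $f$ is the complete intersection of the pencil of conics given by $\NN$. Every embedding of $Y$ in a $\PP^2$-bundle over $X$ whose fibres are complete intersections of two conics is isomorphic to this one.
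\end{theorem}

Put $\QQ=\NN^\vee$, so that $\NN$ defines a quadratic map $q\colon\FF\to\QQ$. The $\PP^1$-bundle
\[
\pi\colon Z=\Proj\Sym\QQ\to X
\]
parametrises the conics in the pencils. Let $\Cl$ be the algebra generated over the central subalgebra $\Sym\QQ$ by $\FF$, subject to $v^2=q(v)$. We give $\FF$ degree~1 and $\QQ$ degree~2. The usual filtration on $\Cl$ has associated graded $\bigwedge\FF\otimes\Sym\QQ$.

Let $\CC_n$ be the vector bundle on $Z$ associated to $\bigoplus_m\Cl_{n+2m}$. Then $\CC_{n+2}=\CC_n(1)$, and $\CC=\CC_0$ is the even Clifford algebra of the universal conic over $Z$. It depends only on this conic bundle. It is a quaternion Azumaya algebra where the conic is smooth, and there it splits over a field if and only if the conic has a point \cite{Knus,EKM}.

The next result is proved in \cite[\S3.5]{BPV} for smooth varieties in characteristic different from~2.

\begin{proposition}\label{proposition:clifford}
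We have $\HH(Y/X)\cong\Cl$ and $\coh\PP_f\simeq\coh(Z,\CC)$. The bimodules $\CC_n$ are invertible, with $\CC_m\otimes_\CC\CC_n\cong\CC_{m+n}$.
\end{proposition}

\begin{proof}
By \eqref{equation:copairing}, the relations of $\HH(Y/X)$ are the annihilator of the kernel of $\EE\otimes\EE\to f_*\omega_f^2$. So $\HH(Y/X)$ is the quadratic dual of $\Sym\EE/(\NN)$, and its relations are the symmetric tensors which map to zero under $(\Sym^2\EE)^\vee\twoheadrightarrow\QQ$. Symmetric tensors are locally spanned by the $v\otimes v$, so we get a surjection $\HH(Y/X)\to\Cl$.

A complete intersection of quadrics is Koszul \cite[chapter~2]{PP}. Hence every fibre of $\HH(Y/X)$ has Hilbert series $(1+t)^3/(1-t^2)^2$, which is also that of $\Cl$. As $\Cl$ is locally free, the surjection is an isomorphism.

By Serre's theorem $\QGr\Cl$ is the category of quasicoherent graded modules over $\bigoplus_{n\in\mathbb{Z}}\CC_n$. Every point of $Z$ gives a nonzero quadratic form. So near this point there is a section $v$ of $\FF$ for which $q(v)$ generates $\OO_Z(1)$, and then $v$ is a unit of degree~1. Thus $\bigoplus_n\CC_n$ is strongly graded, and the remaining claims follow.
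\end{proof}

\subsection{The derived category as a gluing}
\label{subsection:gluing}
From now on $X$ and $Y$ are curves, of genus $g_X$ and $g_Y$, and we identify $\coh\PP_f$ with $\coh(Z,\CC)$. Let $\mathcal{T}_f$ be the abelian category of triples $(A,B,\varphi)$, where $A\in\coh X$, $B\in\coh Y$ and $\varphi\colon f^*A\to B$. Let $F$ be a fibre of $\pi$, and put
\[
\tau=-\otimes_\CC\CC_{-1}\otimes\pi^*\omega_X,\qquad L=\OO_Z(-1)\otimes\pi^*\omega_X^2 .
\]
Then $\tau$ is an autoequivalence of $\coh(Z,\CC)$, and $\tau^2\cong-\otimes L$. Since $\deg\QQ=\deg R=\chi(\OO_Y)-4\chi(\OO_X)$, we have the intersection numbers
\begin{equation}\label{equation:L}
L\cdot F=-1,\qquad L^2=5-4g_X-g_Y .
\end{equation}
Because $g_Y\geq g_X$, the inequality $L^2>0$ forces $X\cong\PP^1$. Moreover $L^2=0$ holds precisely when $(g_X,g_Y)$ is $(0,5)$ or $(1,1)$.

\begin{proposition}\label{proposition:gluing}
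There is an equivalence $\DD_f\simeq\Db(\mathcal{T}_f)$. Every object of $\DD_f$ is a perfect complex over $\CC$, the Serre functor of $\DD_f$ is $\tau[2]$, and $\Ext^{>2}$ vanishes on $\coh(Z,\CC)$.
\end{proposition}

\begin{proof}
Write $\relHom(G,G')=\mathrm{R}\pi_*\mathrm{R}\mathcal{H}om_\CC(G,G')$. The projection of $\Cl$ onto the top quotient $\det\FF\otimes\Sym\QQ$ of its filtration kills supercommutators, because a supercommutator with an element of $\FF$ lowers the filtration. It gives a pairing
\[
\CC_0\otimes\CC_{-1}\to\pi^*(\det\FF)(-2)\cong\omega_{Z/X},
\]
which is perfect since it induces the exterior product on the associated graded. So $\CC_{-1}\cong\CC^\vee\otimes\omega_{Z/X}$ as bimodules. For perfect $G$, Grothendieck duality now gives
\begin{equation}\label{equation:duality}
\relHom(G,G')^\vee\cong\relHom(G',G\otimes_\CC\CC_{-1})[1].
\end{equation}

The embedding of theorem~\ref{theorem:CE} corresponds to an isotropic line subbundle $\omega_f^{-1}\subset f^*\FF$. Let $J$ be the quotient of $f^*\Cl$ by the right ideal which it generates. Choose a local basis $\ell,u,v$ of $f^*\FF$ such that $\ell$ generates $\omega_f^{-1}$. Then $J$ has basis $1,u,v,uv$ over $f^*\Sym\QQ$, and the ideal has basis $\ell,\ell u,\ell v,\ell uv$. Let $h\colon Z\times_XY\to Z$ be the projection. The rank~2 bundles $\JJ_n$ associated to $J$ therefore fit in exact sequences
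\begin{equation}\label{equation:spinor}
0\to\omega_f^{-1}\otimes\JJ_{n-1}\to h^*\CC_n\to\JJ_n\to0 .
\end{equation}
Locally on $Y$ we have $\JJ_0\cong\OO\oplus\OO(-1)$ and $\JJ_{-1}\cong\OO(-1)^{\oplus2}$.

The module $f_*J$ is the cokernel of the map $f_*\omega_f^{-1}\otimes\Cl(-1)\to R\otimes\Cl$ induced by \eqref{equation:copairing}. Its quotient by the submodule generated by $1$ is the cokernel of $f_*\omega_f^{-1}\otimes\Cl(-1)\to\FF\otimes\Cl$. By proposition~\ref{proposition:clifford} this is $\Cl_{\geq1}(1)$. For $\GG_n=h_*\JJ_n$ we obtain exact sequences
\begin{equation}\label{equation:euler}
0\to\CC_n\to\GG_n\to\CC_{n+1}\to0,
\end{equation}
where exactness on the left holds because the ranks are $4,8,4$. In particular $\GG=\GG_{-1}$ is locally projective over $\CC$. It carries an action of $R$.

The descriptions of $\CC_0$, $\JJ_{-1}$ and $\JJ_0$ give
\[
\relHom(\CC,\CC)=\OO_X,\qquad\relHom(\CC,\GG)=0,\qquad\relHom(\CC_{-1},\GG)=R,
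\]
the last being generated by the inclusion in \eqref{equation:euler}. By \eqref{equation:duality} also $\relHom(\GG,\CC_{-1})=0$. Then \eqref{equation:euler} yields $\relHom(\GG,\GG)=R$ and $\relHom(\GG,\CC)=R$. So for $T=\CC\oplus\GG$ the complex $\relHom(T,T)$ is the sheaf of algebras
\[
\Lambda=\begin{pmatrix}\OO_X&R\\0&R\end{pmatrix},
\]
whose category of coherent modules is $\mathcal{T}_f$.

Work over an affine open of $X$ on which $\QQ$ is free, and over which $\omega_f$ is trivial. The thick subcategory generated by $T$ contains $\CC_{-1}$ by \eqref{equation:euler}, then $\GG_{-2}$ by \eqref{equation:spinor}, and then $\CC_{-2}=\CC(-1)$ by \eqref{equation:euler}. By Beilinson's theorem $\CC$ and $\CC(-1)$ generate the derived category of quasicoherent $\CC$-modules. Thus $T$ is tilting locally on $X$, and $\relHom(T,-)$ and $-\otimes^{\mathrm{L}}_\Lambda T$ are inverse equivalences on quasicoherent derived categories.

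As $X$ and $Y$ are regular, $\Lambda$ locally has finite global dimension. So the equivalence restricts to $\DD_f\simeq\Db(\mathcal{T}_f)$, and all objects of $\DD_f$ are perfect. Finally \eqref{equation:duality} and Serre duality on $X$ give the Serre functor, and with it the vanishing of $\Ext^{>2}$.
\end{proof}

Define $i(A)=(A,f^*A,\id)$ and $j(B)=(0,B,0)$. These functors are left adjoint to the projections onto the two components of a triple. They give a semiorthogonal decomposition
\begin{equation}\label{equation:sod}
\DD_f=\langle j\Db(Y),i\Db(X)\rangle,\qquad\RHom(jB,iA)=\RHom_Y(B,f^*A).
\end{equation}
In terms of $\CC$-modules $j(B)=h_*(B\otimes\JJ_{-1})$. In particular $j(\OO_y)$ is a vector bundle of rank~2 on the fibre of $\pi$ over $f(y)$.

\begin{lemma}\label{lemma:azumaya}
Every fibre of $\pi$ meets the Azumaya locus of $\CC$.
\end{lemma}

\begin{proof}
A fibre of $f$ is a curvilinear scheme of length~4. It can therefore be embedded in a smooth conic, where it is cut out by a second conic. By the uniqueness in theorem~\ref{theorem:CE}, its pencil contains a smooth conic.
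\end{proof}

\subsection{The numerical Grothendieck group}
Let $\KK_f$ be the Grothendieck group of $\DD_f$ modulo the radical of the Euler form. For triples $G=(A,B,\varphi)$ and $G'=(A',B',\varphi')$, the decomposition \eqref{equation:sod} gives
\begin{equation}\label{equation:euler-form}
\chi(G,G')=\chi_X(A,A')+\chi_Y(B,B')-\chi_Y(f^*A,B').
\end{equation}
Hence $\KK_f\cong\mathbb{Z}^4$, with coordinates $(a,d,b,e)=(\rk A,\deg A,\rk B,\deg B)$. The \emph{point class} is
\[
\delta=(0,1,0,2)=[i\OO_x]-2[j\OO_y].
\]
For $z\in Z$ the module $\CC\otimes k(z)$ has class $4\delta$, because $\CC$ and $\GG$ have ranks 4 and 8. Ranks, supports and Chern classes of objects of $\DD_f$ will always be those of the underlying complexes of $\OO_Z$-modules.

\begin{lemma}\label{lemma:numerical}
\begin{enumerate}
\item The class of $G$ in $\KK_f$ is determined by $\rk G$, the numerical class of $c_1(G)$, and $\chi(Z,G)$. It lies in $\mathbb{Q}\delta$ if and only if the first two vanish.
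\item If $\rk G=0$, then $\chi(G,G)=-c_1(G)^2/4$.
\item An equivalence $\Phi\colon\DD_{f'}\to\DD_f$ satisfies $\Phi(G\otimes L')\cong\Phi(G)\otimes L$. The numbers $L'^2$ and $L^2$ are both positive, both zero or both negative.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, induction $-\otimes\CC$ and restriction to $\OO_Z$ are well defined on numerical Grothendieck groups. Their composite is multiplication by $[\CC]$, which is rationally invertible. Both groups have rank~4, so both maps are rational isomorphisms. This proves~(1).

We may now write $[G]=\alpha\otimes\CC$ for a rational class $\alpha$ on $Z$. Then
\[
\chi(G,G\otimes L^n)=\chi_Z(\alpha,\alpha\otimes\CC\otimes L^n).
\]
For $\rk\alpha=0$ and $n=0$ this equals $-4c_1(\alpha)^2$, which proves~(2). In general the coefficient of $n^2$ is $2(\rk\alpha)^2L^2$. Since equivalences commute with Serre functors, (3) follows.
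\end{proof}

Here and below, primes and daggers indicate the objects attached to $f'$ and $f^\dagger$.

\section{Equivalences between companions}
\label{section:companions}
In \S\ref{subsection:two-rulings} we show that covers of types (a) and (b) arise when $Z$ has a second ruling, and we construct the equivalence of type (a). In \S\ref{subsection:derived-companions} we construct the derived equivalences of types (b) and (c).

\subsection{Surfaces with two rulings}
\label{subsection:two-rulings}
Let $X=\PP^1$ and $M=f^*\OO(1)$, so that $\omega_f=\omega_Y\otimes M^2$. Write $\EE=\bigoplus_{m=1}^3\OO(e_m)$, with corresponding fibre coordinates $x_m$. Then $\sum e_m=\deg\NN=g_Y+3$. The sequence $0\to\OO(1)\to f_*M\to\FF(1)\to0$ shows that $h^0(M)=2$ if and only if all $e_m\geq2$.

We have $Z\cong\PP^1\times\PP^1$ if and only if $\NN\cong\OO(n)^{\oplus2}$ for some $n$. In that case the coefficient of $x_lx_m$ in either equation of $Y$ has degree $e_l+e_m-n$. If $n\geq3$, then all $e_m\geq2$. Otherwise some $x_m^2$ would be missing from both equations, and $Y$ would contain a section of $f$. This is impossible because $Y$ is integral.

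\begin{proposition}\label{proposition:quartic}
Let $X=\PP^1$ and $g_Y=3$. Then $Z\cong\PP^1\times\PP^1$ if and only if $f$ is of type~(a). In this case there is an isomorphism $(Z,\CC)\cong(Z^\dagger,\CC^\dagger)$ which identifies $\pi^\dagger$ with the second ruling of $Z$. In particular $\coh\PP_f\simeq\coh\PP_{f^\dagger}$.
\end{proposition}

\begin{proof}
Both conditions imply that $h^0(M)=2$, so we may assume $\EE=\OO(2)^{\oplus3}$. Then $Y\subset\PP^1\times\PP^2$, and the projection to $\PP^2$ is the canonical map. If $\NN$ is not $\OO(3)^{\oplus2}$, it has a summand $\OO(4)$. The canonical image then lies on a conic, so $Y$ is not a plane quartic.

Suppose that $\NN=\OO(3)^{\oplus2}$. There is a $2\times2$ matrix of ternary quadratic forms $(q_{lm})$ such that
\[
Y=\Big\{(s,x):\sum_ls_lq_{lm}(x)=0\text{ for }m=0,1\Big\}.
\]
Define also
\[
Y^\dagger=\Big\{(t,x):\sum_mq_{lm}(x)t_m=0\text{ for }l=0,1\Big\}\subset\PP^1\times\PP^2.
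\]
The matrix vanishes nowhere, since $Y$ contains no section of $f$. Eliminating $s$ or $t$ locally shows that both $Y$ and $Y^\dagger$ project isomorphically onto the quartic $\det(q_{lm})=0$. As $h^0(M)=2$, we have $M\not\cong\omega_Y$, so $f$ is of type (a).

Let $M^\dagger$ be the pullback of $\OO(1)$ along $t$. On the quartic the matrix has rank~1, with left kernel $s$ and right kernel $t$. It is therefore a nowhere vanishing section of $M^{-1}\otimes(M^\dagger)^{-1}\otimes\OO_{\PP^2}(2)$. So $M^\dagger\cong\omega_Y^2\otimes M^{-1}$. This bundle has degree~4 and is not $\omega_Y$, so $h^0(M^\dagger)=2$ and $t$ is the map $f^\dagger$. By theorem~\ref{theorem:CE}, both $\CC$ and $\CC^\dagger$ are the even Clifford algebra of $\sum s_lt_mq_{lm}$ on $\PP^1\times\PP^1$.
\end{proof}

\begin{lemma}\label{lemma:genus-5}
If $X=\PP^1$, $g_Y=5$ and $Z\cong\PP^1\times\PP^1$, then $f$ is of type~(b).
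\end{lemma}

\begin{proof}
Here $n=4$, so all $e_m\geq2$ and $h^0(M)=2$. By Riemann--Roch $M^\dagger=\omega_Y\otimes M^{-1}$ has $h^0(M^\dagger)=2$. The global sections of $\EE(-3)$ restrict to sections of $M^\dagger$. Their common zero locus in $\Proj\Sym\EE$ is given by $x_m=0$ for those $m$ with $e_m\geq3$. This locus is a product $\PP^1\times\PP^r$, on which the equations of $Y$ have constant coefficients. If $Y$ met it, then $Y$ would contain a section of $f$. So $M^\dagger$ is basepoint-free.

Suppose that $P$ is a line bundle with $\deg P\leq3$ and $h^0(P)\geq2$. The basepoint-free pencil trick for $M$ gives $h^0(M\otimes P)\geq4$, and then $h^0(M^\dagger\otimes P^{-1})\geq1$ by Riemann--Roch. Thus $M^\dagger\cong P(D)$ with $D>0$. Since $h^0(M^\dagger)=2$, the divisor $D$ lies in the base locus of $M^\dagger$, a contradiction.
\end{proof}

\subsection{Derived equivalences}
\label{subsection:derived-companions}
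We use the standard dg enhancements. An enhanced triangulated category with a semiorthogonal decomposition $\langle\mathbf{A},\mathbf{B}\rangle$ is equivalent to the gluing of $\mathbf{A}$ and $\mathbf{B}$ along the bimodule $\RHom(-,-)$. Quasi-equivalences of the components which identify these bimodules up to quasi-isomorphism extend to an equivalence of the gluings, see \cite[\S4]{KL} and \cite[\S3]{Orlov}.

\begin{proposition}\label{proposition:derived-companions}
If $f$ is of type (b) or (c), there is an equivalence $\Psi\colon\DD_{f^\dagger}\to\DD_f$ such that the coordinate $b$ of $\Psi(\delta^\dagger)$ is $\pm1$.
\end{proposition}

\begin{proof}
\emph{Type (b).} As $Y$ has gonality~4, both $M$ and $M^\dagger=\omega_Y\otimes M^{-1}$ are basepoint-free with $h^0=2$. The situation is symmetric, so we may construct an equivalence from $\DD_f$ to $\DD_{f^\dagger}$ instead.

Put $E=i\OO$ and $\mathbf{A}=\langle j\Db(Y),E\rangle$. This is the derived category of triples $(V,B,V\otimes\OO_Y\to B)$ with $V$ a finite-dimensional vector space, that is, the augmented curve of \cite{AK}. It does not depend on $f$. We have $\DD_f=\langle\mathbf{A},i\OO(1)\rangle$, and the gluing module $\RHom(-,i\OO(1))$ on $\mathbf{A}$ is represented by
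\[
\mathfrak{a}(M)=(\HH^0(M),M,\mathrm{ev}).
\]
The same holds for $f^\dagger$ and $\mathfrak{a}(M^\dagger)$.

Let $\mathsf{S}$ be the Serre functor of $\mathbf{A}$. We check that $\mathsf{S}\mathfrak{a}(M)\cong\mathfrak{a}(M^\dagger)[2]$, a computation which is due to \cite[\S3]{AK}. The evaluation sequence of $M$ gives a triangle
\[
jM^{-1}\to\HH^0(M)\otimes E\to\mathfrak{a}(M).
\]
Since $\RHom(E,jB)=0$, we find
\[
\RHom(\mathfrak{a}(M),jB)^\vee=\RHom_Y(B,M^\dagger[2]),\qquad\RHom(\mathfrak{a}(M),E)=\HH^1(M)[-2].
\]
So $\mathsf{S}\mathfrak{a}(M)[-2]$ is a triple $(\HH^1(M)^\vee,M^\dagger,\varphi)$. On global sections $\varphi$ is dual to the map
\[
\Ext^2(\mathfrak{a}(M),j\OO_Y)\to\Ext^2(\mathfrak{a}(M),E)
\]
induced by $j\OO_Y\to E$. By the triangle this map is an isomorphism, which proves the claim.

The Serre functor of a smooth and proper dg category is a quasi-functor. Hence $\mathsf{S}[-2]$ extends to an equivalence $\DD_f\to\DD_{f^\dagger}$ which sends $i\OO(1)$ to $i^\dagger\OO(1)$. By Serre duality the $Y$-components of $\mathsf{S}E$ and $\mathsf{S}j\OO_y$ are $0$ and $\OO_y[1]$. So the image of $\delta=[i\OO(1)]-[E]-2[j\OO_y]$ has $b=1$.

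\emph{Type (c).} Choose origins such that $f$ is an isogeny. Then $f^\dagger$ is the dual isogeny. The triples $(A,0,0)$ give a second decomposition $\DD_f=\langle\Db(X),j\Db(Y)\rangle$. The triangle $jf^*A\to iA\to(A,0,0)$ shows that
\[
\RHom((A,0,0),jB[1])=\RHom_X(A,f_*B).
\]
The Fourier--Mukai transforms of $X$ and $Y$ satisfy $\mathrm{FM}_X\circ f_*\cong(f^\dagger)^*\circ\mathrm{FM}_Y$, through an isomorphism of kernels \cite[(3.4)]{Mukai}. Comparing with \eqref{equation:sod} for $f^\dagger$, we obtain an equivalence $\Psi$ with
\[
\Psi(j^\dagger\mathrm{FM}_XA)=(A,0,0),\qquad\Psi(i^\dagger\mathrm{FM}_YB)=jB[1].
\]
The inverse transform of a skyscraper sheaf is a shifted line bundle. So $\Psi(\delta^\dagger)$ has $b=\pm1$.
\end{proof}

\section{Recovering the cover}
\label{section:recovering}
In \S\ref{subsection:generic} we recover $f$ from the generic fibre of $\CC$ and the ruling. In \S\ref{subsection:simple} we study the images of simple objects under an equivalence. These are combined in \S\ref{subsection:rigidity}.

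\subsection{The generic point}
\label{subsection:generic}
Let $\eta$ be the generic point of $Z$. The Amer--Brumer theorem \cite[theorem~17.14]{EKM} holds over any field $K$. It states that two quadratic forms $q_0,q_1$ on a $K$-vector space have a common nontrivial zero if and only if $q_0+tq_1$ is isotropic over $K(t)$.

\begin{lemma}\label{lemma:generic}
The quaternion algebra $\CC_\eta$ over $k(Z)$ is a division algebra. If there is a $k$-algebra isomorphism $\CC'_\eta\to\CC_\eta$ which maps $k(X')$ onto $k(X)$, then $f'\cong f$.
\end{lemma}

\begin{proof}
Let $q_0,q_1$ be a basis of the generic fibre of $\NN$. Then $\CC_\eta$ is the even Clifford algebra of $q_0+tq_1$ over $k(X)(t)$, and the common zero scheme of $q_0$ and $q_1$ is $\operatorname{Spec}k(Y)$. Let $K$ be a finite extension of $k(X)$. By the Amer--Brumer theorem, $\CC_\eta\otimes_{k(X)}K$ is split if and only if $k(Y)$ embeds in $K$ over $k(X)$. Taking $K=k(X)$ proves the first claim. Taking $K=k(Y')$ proves the second, as both extensions have degree~4.
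\end{proof}

\subsection{Images of simple objects}
\label{subsection:simple}
We call an integral curve $C\subset Z$ \emph{null} if $L\cdot C=0$. By \eqref{equation:L} a fibre is never null.

\begin{lemma}\label{lemma:simple}
\begin{enumerate}
\item If $G\in\DD_f$ satisfies $G\otimes L\cong G$, then $\Supp G$ is a finite union of points and null curves.
\item Suppose that $L^2\leq0$. Let $\Phi\colon\DD_{f'}\to\DD_f$ be an equivalence, and let $P$ be a simple object of $\coh(Z',\CC')$. Then $\Phi(P)$ is a shift of a sheaf $H$ with $H\otimes L\cong H$. This sheaf has finite length if and only if $L^2<0$ or $\Phi(\delta')=\pm\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be an integral curve in the support of a cohomology sheaf of $G$. The pullback of this sheaf to the normalisation of $C$ has rank $r>0$, and tensoring with $L$ changes its degree by $r\,L\cdot C$. So $C$ is null. In particular the support contains no fibre, and is not all of $Z$.

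(2) The object $P$ is supported at a point, so $P\otimes L'\cong P$ and $[P]$ is a nonzero multiple of $\delta'$. Let $\epsilon=1$ if $\tau'P\cong P$, and $\epsilon=0$ otherwise. From $\chi(P,P)=0$ and Serre duality we get $\ext^1(P,P)=1+\epsilon$.

Let $H$ be a nonzero cohomology sheaf of $\Phi(P)$. Then $H\otimes L\cong H$, and $\tau H\cong H$ if $\epsilon=1$. By (1) the sheaf $H$ has rank zero and $c_1(H)\cdot L=0$. The N\'eron--Severi group of $Z$ has signature $(1,1)$ and $L^2\leq0$, so $c_1(H)^2\geq0$. Lemma~\ref{lemma:numerical} gives
\[
\ext^1(H,H)=\hom(H,H)+\hom(H,\tau H)+\tfrac14c_1(H)^2\geq1+\epsilon+\tfrac14c_1(H)^2 .
\]
Now consider the spectral sequence
\[
\mathrm{E}_2^{m,n}=\bigoplus_l\Ext^m(\mathcal{H}^l\Phi P,\mathcal{H}^{l+n}\Phi P)\Rightarrow\Ext^{m+n}(P,P).
\]
It is concentrated in $0\leq m\leq2$, so $\mathrm{E}_2^{1,0}$ survives, as in \cite{BM}. Thus the sum of $\ext^1(H,H)$ over all cohomology sheaves is at most $1+\epsilon$. It follows that there is only one such $H$, and that $c_1(H)^2=0$.

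If $L^2<0$ this forces $c_1(H)\equiv0$. In all cases $c_1(H)$ is effective, so $H$ has finite length if and only if $c_1(H)\equiv0$. By lemma~\ref{lemma:numerical} this is equivalent to $\Phi(\delta')=\pm\delta$.
\end{proof}

\subsection{Equivalences which respect points}
\label{subsection:rigidity}

\begin{proposition}\label{proposition:rigidity}
Let $\Phi\colon\DD_{f'}\to\DD_f$ be an equivalence. If $L^2=0$, assume that $\Phi(\delta')=\pm\delta$. Then either $f'\cong f$, or $f$ is of type~(a) and $f'\cong f^\dagger$.
\end{proposition}

\begin{proof}
If $L^2>0$, then $Z$ is a Hirzebruch surface, and a null curve has negative self-intersection by the Hodge index theorem. So the negative section is the only possible null curve. Let $\Sigma$ be this curve if $L^2>0$ and a null curve exists, and let $\Sigma=\emptyset$ in all other cases. For a closed subset $W\subset Z$, let $\DD_W\subset\DD_f$ consist of the objects supported on $W$. Let $\DD^0$ consist of the objects supported on the union of $\Sigma$ and a finite set.

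\emph{Step 1: $\Phi$ induces a homeomorphism $Z'\setminus\Sigma'\to Z\setminus\Sigma$.}
We first claim that $\Phi(\DD'^0)=\DD^0$. For $L^2\leq0$ this is lemma~\ref{lemma:simple}(2), applied to $\Phi$ and $\Phi^{-1}$. For $L^2>0$, the category $\DD^0$ is the thick subcategory generated by the objects with $G\otimes L\cong G$. Indeed, these lie in $\DD^0$ by lemma~\ref{lemma:simple}(1). They include all finite length modules, and all $\CC\otimes\OO_\Sigma$-modules because $L|_\Sigma$ is trivial. The claim follows from lemma~\ref{lemma:numerical}(3).

The category $\DD^0$ is the orthogonal direct sum of $\DD_\Sigma$ and the $\DD_z$ for closed points $z\notin\Sigma$. Note also that $z\in\Supp G$ if and only if $\Hom(G,\DD_z)\neq0$. We check that the summands admit no further orthogonal decomposition.

A decomposition of $\DD_z$, for any $z$, splits the finite length modules at $z$ functorially. It therefore gives a central idempotent in the completion of $\CC$ at $z$. This completion is an order in a central simple algebra, so the idempotent is trivial. Hence all simple modules at $z$ lie in the same summand, and they generate $\DD_z$.

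Given a decomposition of $\DD_\Sigma$, each $\DD_z$ with $z\in\Sigma$ thus lies in one of the summands. A nonzero direct summand of $\CC\otimes\OO_\Sigma$ has support $\Sigma$, so it is orthogonal to none of these $\DD_z$. Hence they all lie in the same summand, and the other summand is zero.

It follows that $\Phi$ matches the summands of $\DD'^0$ with those of $\DD^0$. The Euler form vanishes on each $\DD_z$. It does not vanish on $\DD_\Sigma$ if $\Sigma\neq\emptyset$, by lemma~\ref{lemma:numerical}(2). So we obtain a bijection $\phi\colon Z'\setminus\Sigma'\to Z\setminus\Sigma$ on closed points, with
\begin{equation}\label{equation:support}
\Supp\Phi(G)\setminus\Sigma=\phi(\Supp G\setminus\Sigma').
\end{equation}
Every closed subset is a support, so $\phi$ is a homeomorphism.

For $x\in X'$ let $F'_x$ be the fibre of $\pi'$ over $x$, and let $\Gamma_x$ be the closure of $\phi(F'_x\setminus\Sigma')$. The $\Gamma_x$ are integral curves, which are pairwise disjoint outside $\Sigma$.

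\emph{Step 2: $L\cdot\Gamma_x=-1$.}
Choose $y\in Y'$ over $x$, and let $G'=j'\OO_y$. This is a rank~2 vector bundle on $F'_x\cong\PP^1$. By lemma~\ref{lemma:azumaya} its sheaf of $\CC'$-endomorphisms is a torsion-free algebra of rank~1 on $F'_x$, so it is the structure sheaf. For $G=\Phi(G')$ we therefore have
\[
\hom(G,G\otimes L^n)=\hom(G',G'\otimes L'^n)=\max(0,1-n)\qquad(n\in\mathbb{Z}).
\]
By \eqref{equation:support} the complex $\mathcal{K}=\mathrm{R}\mathcal{H}om_\CC(G,G)$ is supported on $\Gamma_x\cup\Sigma$. As this has dimension~1, the space $\Hom(G,G\otimes L^n)$ surjects onto $\HH^0(Z,\mathcal{H}^0(\mathcal{K})\otimes L^n)$. The identity of $G$ shows that $\mathcal{H}^0(\mathcal{K})$ is nonzero at the generic point of $\Gamma_x$. So it has a subsheaf which is an $\OO_{\Gamma_x}$-module of some rank $r\geq1$. By Riemann--Roch there is a constant $\kappa$ with
\[
\max(0,1-n)\geq rn\,(L\cdot\Gamma_x)+\kappa\qquad(n\in\mathbb{Z}).
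\]
Letting $n\to\pm\infty$ gives $L\cdot\Gamma_x\in\{0,-1\}$. If $\Gamma_x$ were null, then $c_1(G)\cdot L=0$, and $[G\otimes L]=[G]$ in $\KK_f$ by lemma~\ref{lemma:numerical}(1). But $[G'\otimes L']\neq[G']$, since $c_1(G')\cdot L'=-2$. This proves the claim.

\emph{Step 3: the $\Gamma_x$ are fibres of a ruling.}
Suppose that $\Sigma\neq\emptyset$, and put $\nu=-\Sigma^2$. Then $-L\equiv\Sigma+\nu F$, so step~2 gives $\Gamma_x\equiv m\Sigma+F$ for some $m\geq0$. As $\Gamma_x\neq\Sigma$, we have $0\leq\Gamma_x\cdot\Sigma=1-m\nu$. If $m>0$, then $m=\nu=1$. In that case $\Gamma_x$ is disjoint from $\Sigma$, and $\Gamma_x\cdot\Gamma_{x'}=-L\cdot\Gamma_{x'}=1$ for all $x'$. This contradicts disjointness outside $\Sigma$. So all $\Gamma_x$ are fibres of $\pi$.

Suppose that $\Sigma=\emptyset$. The $\Gamma_x$ are disjoint, and a $\PP^1$-bundle over a curve contains at most one curve of negative self-intersection. By the Hodge index theorem and step~2, they all have the same numerical class $\Gamma$, with $\Gamma^2=0$. If $m=\Gamma\cdot F$ is zero, they are fibres of $\pi$. Otherwise $L\equiv-(F+\Gamma)/m$, so $L^2=2/m>0$. Then $Z$ is a Hirzebruch surface with a curve of square zero which is not a fibre. Hence $Z\cong\PP^1\times\PP^1$, the $\Gamma_x$ are fibres of the second ruling, $m=1$, and $g_Y=3$ by \eqref{equation:L}. By proposition~\ref{proposition:quartic}, $f$ is of type (a), and after replacing $f$ by $f^\dagger$ the $\Gamma_x$ are fibres of $\pi$.

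It remains to prove that $f'\cong f$ when all $\Gamma_x$ are fibres of $\pi$.

\emph{Step 4: the generic point.}
By \eqref{equation:support}, $\Phi$ and $\Phi^{-1}$ preserve the objects whose support is a proper subset. The quotient of $\DD_f$ by these objects is $\Db(\operatorname{mod}\CC_\eta)$ \cite[theorem~3.2]{Miyachi}. As $\CC_\eta$ is a division algebra, the indecomposable objects of the quotient are the shifts of $\CC_\eta$. So $\Phi(\CC')_\eta$ is such a shift. Taking endomorphisms gives a $k$-algebra isomorphism $\sigma\colon\CC'_\eta\to\CC_\eta$, and $\sigma(k(Z'))=k(Z)$.

Let $u\in k(X')$ be nonconstant, and let $V$ be the pullback to $Z'$ of its divisor of poles. Multiplication by $1$ and by $u$ gives two morphisms $s_1,s_u\colon\CC'(-V)\to\CC'$, whose cones are supported on finitely many fibres. Let $\zeta$ be the generic point of a curve in $Z$ which is neither a fibre nor $\Sigma$. By \eqref{equation:support}, $\Phi(s_1)$ and $\Phi(s_u)$ are isomorphisms at $\zeta$. So $\Phi(s_u)\Phi(s_1)^{-1}$ is an automorphism of $\Phi(\CC')_\zeta$ which induces $\sigma(u)$ at $\eta$. The endomorphism ring of $\Phi(\CC')_\zeta$ is finite over $\OO_{Z,\zeta}$. Hence $\sigma(u)$ and its inverse are integral over $\OO_{Z,\zeta}$, and $\sigma(u)$ is a unit at $\zeta$.

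Thus the divisor of $\sigma(u)$ is a combination of fibres and $\Sigma$. Intersecting with $F$ shows that $\Sigma$ does not occur, so $\sigma(u)\in k(X)$. The subfields $k(X')\subset k(Z')$ and $k(X)\subset k(Z)$ are relatively algebraically closed, of transcendence degree~1. Therefore $\sigma(k(X'))=k(X)$, and lemma~\ref{lemma:generic} gives $f'\cong f$.
\end{proof}

\section{Classification and comparison}
\label{section:classification}
In \S\ref{subsection:torelli} we treat the equivalences which do not preserve the point class, and prove the Torelli theorem. In \S\ref{subsection:comparison} we apply it to the two constructions of type $\mathrm{B}_2$.

\subsection{The Torelli theorem}
\label{subsection:torelli}
Let $\KK_f^\tau\subset\KK_f$ be the sublattice fixed by the Serre functor. It consists of the $v$ with $\chi(v,-)=\chi(-,v)$, and it contains $\delta$. We call a primitive vector $v\in\KK_f^\tau$ \emph{even} if $\chi(\gamma,\gamma)$ is even for all $\gamma\in\KK_f$ with $\chi(\gamma,v)=0$. Equivalences preserve these notions.

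\begin{lemma}\label{lemma:lattice}
Suppose that $L^2=0$, and put $c=\chi(\OO_X)$.
\begin{enumerate}
\item The lattice $\KK_f^\tau$ consists of the vectors $v(r,s)=(2r,s,r,2s+4cr)$ with $r,s\in\mathbb{Z}$, and $\delta=v(0,1)$.
\item Tensoring with a line bundle of degree~1 on $X$ sends $v(r,s)$ to $v(r,s+2r)$.
\item A primitive vector $v(r,s)$ is even if and only if $r(cr+s)$ is even. In particular $\delta$ is even, and exactly two of the three nonzero classes in $\KK_f^\tau/2\KK_f^\tau$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation:L} we have $\chi(\OO_Y)=-4c$. For $\gamma=(a,d,b,e)$ and $\gamma'=(a',d',b',e')$, formula \eqref{equation:euler-form} becomes
\[
\chi(\gamma,\gamma')=caa'+ad'-a'd+(b-a)(e'-4cb')-(e-4d)b'.
\]
Comparing coefficients shows that $\chi(\gamma,-)=\chi(-,\gamma)$ if and only if $a=2b$ and $e=2d+4cb$. This is (1). The twist in (2) sends $\gamma$ to $(a,d+a,b,e+4b)$.

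For (3), put $\alpha=2b-a$ and $\beta=2ca+2d-e$. The map $(\alpha,\beta)\colon\KK_f\to\mathbb{Z}^2$ is surjective, and
\[
\chi(\gamma,v(r,s))=s\alpha+r\beta,\qquad\chi(\gamma,\gamma)\equiv\alpha(c\alpha+\beta)\pmod2 .
\]
For coprime $r,s$, the first expression vanishes exactly when $(\alpha,\beta)\in\mathbb{Z}(r,-s)$. The claim follows.
\end{proof}

\begin{theorem}\label{theorem:torelli}
Let $f\colon Y\to X$ and $f'\colon Y'\to X'$ be morphisms of degree~4 between smooth projective connected curves, over an algebraically closed field of any characteristic.
\begin{enumerate}
\item We have $\coh\PP_{f'}\simeq\coh\PP_f$ if and only if $f'\cong f$, or $f$ is of type (a) in table~\ref{table:companions} and $f'\cong f^\dagger$.
\item We have $\Db(\coh\PP_{f'})\simeq\Db(\coh\PP_f)$ if and only if $f'\cong f$, or $f$ is of type (a), (b) or (c) and $f'\cong f^\dagger$.
\end{enumerate}
\end{theorem}

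\begin{proof}
The conditions are sufficient by propositions~\ref{proposition:quartic} and~\ref{proposition:derived-companions}. An equivalence of abelian categories preserves objects of finite length, so it sends $\delta'$ to $\delta$. Hence (1) follows from proposition~\ref{proposition:rigidity}.

Let $\Phi\colon\DD_{f'}\to\DD_f$ be an equivalence, and put $u=\Phi(\delta')$. By proposition~\ref{proposition:rigidity} we may assume that $L^2=0$ and $u\neq\pm\delta$. Then $L'^2=0$ too, so $u$ is a primitive even vector of $\KK_f^\tau$.

We first show that $f$ has a companion. If $(g_X,g_Y)=(1,1)$, it is of type (c). Otherwise $(g_X,g_Y)=(0,5)$. By lemma~\ref{lemma:simple} the image of a simple object has a null curve in its support. This curve is numerically proportional to $L$, so it has square zero, and it is not a fibre. Hence $Z\cong\PP^1\times\PP^1$, and $f$ is of type (b) by lemma~\ref{lemma:genus-5}.

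Let $\Psi$ be as in proposition~\ref{proposition:derived-companions}, and put $w=\Psi(\delta^\dagger)$. Then $w=v(\pm1,s)$ for some $s$, so $\delta,w$ is a basis of $\KK_f^\tau$. Both vectors are even. By lemma~\ref{lemma:lattice}(3) the vectors $\pm\delta\pm w$ are therefore not even.

Apply lemma~\ref{lemma:lattice}(2) to $f$ and to $f^\dagger$, and transport the second twist along $\Psi$. After taking inverses if necessary, we obtain two autoequivalences of $\DD_f$ which act on $m\delta+nw$ by
\[
(m,n)\mapsto(m+2n,n),\qquad(m,n)\mapsto(m,n+2m).
\]
If $|m|$ and $|n|$ are nonzero and distinct, one of these maps or its inverse decreases $|m|+|n|$. So some autoequivalence $\Theta$ of $\DD_f$ sends $u$ to $\pm\delta$, $\pm w$ or $\pm\delta\pm w$. The last case is excluded because $u$ is even.

If $\Theta(u)=\pm\delta$, proposition~\ref{proposition:rigidity} applies to $\Theta\Phi$. If $\Theta(u)=\pm w$, it applies to $\Psi^{-1}\Theta\Phi$. Since neither $f$ nor $f^\dagger$ is of type (a), we conclude that $f'\cong f$ or $f'\cong f^\dagger$.
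\end{proof}

\subsection{The comparison as a bijection}
\label{subsection:comparison}
Let $N\subset\HH^0(\PP^2,\OO(2))$ be a basepoint-free net of conics, and let $\PP(N)$ be the plane of its members. We write $\mathcal{S}_N$ for the even Clifford algebra of the universal conic over $\PP(N)$. In characteristic different from~2 this is the order attached to the graded Clifford algebra of $N$ \cite[\S4.3]{BPV}.

For $\xi\in\PP(N)$ let $Y_\xi\subset\PP^2$ be the corresponding conic, which may be singular or nonreduced. The quotient $N/\xi$ is a basepoint-free pencil on $Y_\xi$, so it defines a morphism $f_{N,\xi}\colon Y_\xi\to\PP^1$. This is the morphism attached to $(N,\xi)$ in \cite[\S5.3]{BPV}. Let $p\colon\Bl_\xi\PP(N)\to\PP(N)$ be the blowup.

\begin{theorem}\label{theorem:comparison}
Let $k$ be algebraically closed, of any characteristic. For every basepoint-free net of conics $N$ and every $\xi\in\PP(N)$, smooth or not, there is an equivalence
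\begin{equation}\label{equation:comparison}
\coh\PP_{f_{N,\xi}}\simeq\coh p^*\mathcal{S}_N .
\end{equation}
Moreover, the following sets are in natural bijection:
\begin{enumerate}
\item pairs $(N,\xi)$ with $\xi$ smooth, up to $\mathrm{PGL}_3$;
\item morphisms $f\colon\PP^1\to\PP^1$ of degree~4, up to $\mathrm{PGL}_2\times\mathrm{PGL}_2$;
\item the categories $\coh\PP_f$, or equivalently the categories $\coh p^*\mathcal{S}_N$ with $\xi$ smooth, up to equivalence;
\item their bounded derived categories, up to equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend an equation $q_\xi$ of $Y_\xi$ to a basis $q_\xi,q_0,q_1$ of $N$. The graph of $f_{N,\xi}$ is the subscheme of $\PP^1\times\PP^2$ given by
\[
q_\xi=s_0q_1-s_1q_0=0 .
\]
Its fibres over $\PP^1$ are finite, because a common component of two conics in the net would meet the third. So they are complete intersections, and $f_{N,\xi}$ is finite flat of degree~4 with Gorenstein fibres.

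By the uniqueness in theorem~\ref{theorem:CE}, the pencils of conics attached to $f_{N,\xi}$ are the lines in $\PP(N)$ through $\xi$. Thus $Z=\Bl_\xi\PP(N)$, and the universal conic over $Z$ is the pullback of the one over $\PP(N)$. Hence $\CC\cong p^*\mathcal{S}_N$, and \eqref{equation:comparison} follows from proposition~\ref{proposition:clifford}.

Now let $f\colon\PP^1\to\PP^1$ have degree~4. Embed its source as a smooth conic $\xi$ by $|\OO(2)|$. The restriction map
\[
\HH^0(\PP^2,\OO(2))\to\HH^0(\PP^1,\OO(4))
\]
is surjective, and its kernel is spanned by $q_\xi$. The inverse image of the pencil defining $f$ is therefore a basepoint-free net $N$ with $f_{N,\xi}\cong f$, and it is the only such net for this embedding. Isomorphisms between smooth conics extend to $\PP^2$, so this gives the bijection between (1) and (2).

A cover with $g_Y=0$ does not occur in table~\ref{table:companions}. So theorem~\ref{theorem:torelli} and \eqref{equation:comparison} give the bijections with (3) and (4).
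\end{proof}

The bijection between (1) and (2) proves the conjecture in \cite[\S5.3]{BPV}. That step is elementary, and the substance of the theorem is that the categories remember the data. For singular $\xi$ we assert only the equivalence \eqref{equation:comparison}.

\subsection{Final remarks}
\paragraph{The exceptions are genuine}
In each row of table~\ref{table:companions} there are covers with $f^\dagger\not\cong f$. In type (a), an isomorphism requires $g^*M\otimes M\cong\omega_Y^2$ for one of the finitely many automorphisms $g$ of $Y$. No automorphism of a nonhyperelliptic curve acts as $-1$ on the Jacobian, so this fails for general $M$. In type (b), take $Y$ without nontrivial automorphisms, and $M$ not a theta characteristic. In type (c), take $X\not\cong Y$. By theorem~\ref{theorem:torelli}, the last two examples give noncommutative $\PP^1$-bundles which are derived equivalent but not equivalent.

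\paragraph{Classical counterparts}
In type (a) the discriminant of the conic bundle has bidegree $(3,3)$, and the two rulings cut out two trigonal pencils on it. This is the setting of Recillas' construction, which is related to conic bundles in \cite{BB}. In type (b) the bidegree is $(3,4)$, and the equivalence is reminiscent of Donagi's tetragonal construction \cite{Donagi}. Neither interpretation is used in the proofs.

\begin{thebibliography}{99}
\bibitem{AK} V.~Alexeev and A.~Kuznetsov. Augmentations, reduced ideal point gluings and compact type degenerations of curves. arXiv:2509.12429.
\bibitem{BP} P.~Belmans and D.~Presotto. Construction of noncommutative surfaces with exceptional collections of length 4. \emph{J. Lond. Math. Soc.} 98 (2018).
\bibitem{BPV} P.~Belmans, D.~Presotto and M.~Van den Bergh. Comparison of two constructions of noncommutative surfaces with exceptional collections of length 4. arXiv:1811.08810.
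\bibitem{BB} M.~Bernardara and M.~Bolognesi. Derived categories and rationality of conic bundles. \emph{Compos. Math.} 149 (2013).
\bibitem{BO} A.~Bondal and D.~Orlov. Reconstruction of a variety from the derived category and groups of autoequivalences. \emph{Compos. Math.} 125 (2001).
\bibitem{BM} T.~Bridgeland and A.~Maciocia. Complex surfaces with equivalent derived categories. \emph{Math. Z.} 236 (2001).
\bibitem{CE} G.~Casnati and T.~Ekedahl. Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces. \emph{J. Algebraic Geom.} 5 (1996).
\bibitem{CN} G.~Casnati and R.~Notari. On some Gorenstein loci in $\mathcal{H}ilb_6(\PP^4_k)$. \emph{J. Algebra} 308 (2007).
\bibitem{Donagi} R.~Donagi. The tetragonal construction. \emph{Bull. Amer. Math. Soc.} 4 (1981).
\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev. \emph{The algebraic and geometric theory of quadratic forms}. American Mathematical Society, 2008.
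\bibitem{Kawamata} Y.~Kawamata. $D$-equivalence and $K$-equivalence. \emph{J. Differential Geom.} 61 (2002).
\bibitem{Knus} M.-A.~Knus. \emph{Quadratic and Hermitian forms over rings}. Springer, 1991.
\bibitem{Kuznetsov} A.~Kuznetsov. Derived categories of quadric fibrations and intersections of quadrics. \emph{Adv. Math.} 218 (2008).
\bibitem{KL} A.~Kuznetsov and V.~Lunts. Categorical resolutions of irrational singularities. \emph{Int. Math. Res. Not.} (2015).
\bibitem{Miyachi} J.~Miyachi. Localization of triangulated categories and derived categories. \emph{J. Algebra} 141 (1991).
\bibitem{Mizuno} Y.~Mizuno. Bondal--Orlov's reconstruction theorem in noncommutative projective geometry. arXiv:2411.07813.
\bibitem{Mukai} S.~Mukai. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves. \emph{Nagoya Math. J.} 81 (1981).
\bibitem{Nyman} A.~Nyman. Witt's theorem for noncommutative conics. arXiv:1503.04341.
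\bibitem{Orlov} D.~Orlov. Smooth and proper noncommutative schemes and gluing of DG categories. \emph{Adv. Math.} 302 (2016).
\bibitem{PP} A.~Polishchuk and L.~Positselski. \emph{Quadratic algebras}. American Mathematical Society, 2005.
\bibitem{TP} L.~de Thanhoffer de V\"olcsey and D.~Presotto. Homological properties of a certain noncommutative del Pezzo surface. arXiv:1503.03992.
\bibitem{TV} L.~de Thanhoffer de V\"olcsey and M.~Van den Bergh. On an analogue of the Markov equation for exceptional collections of length 4. arXiv:1607.04246.
\bibitem{VdB} M.~Van den Bergh. Non-commutative $\PP^1$-bundles over commutative schemes. \emph{Trans. Amer. Math. Soc.} 364 (2012).
\end{thebibliography}

\end{document}
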